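\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}_f}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\post}{post}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mesh}{mesh}

\title{\bf A SHORT PROOF OF THE CHARACTERIZATION OF SIERPI\'{N}SKI CARPET
RATIONAL MAPS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gao, Zeng and Zhao: among postcritically
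finite rational maps with non-empty Fatou set, those with a Sierpi\'nski carpet
Julia set are exactly those whose Thurston class contains an expanding map.
\end{abstract}

\section{Introduction}

A postcritically finite rational map can be studied as a purely topological
object, namely as a \emph{Thurston map} of the sphere. The \emph{expanding}
Thurston maps (Definition~\ref{def:expanding}) have a rich theory, developed by
Bonk and Meyer \cite{BM}. A rational map with non-empty Fatou set is never
expanding in this sense, but it may become so after an isotopy. This leads to
the question:

\smallskip
\textit{Can one tell from the Julia set whether the Thurston class of a rational
map contains an expanding map?}
\smallskip

Gao, Zeng and Zhao \cite{GZZ} gave a complete answer.

\begin{theorem}\label{main}
Let $f$ be a postcritically finite rational map whose Fatou set is non-empty.
Some expanding Thurston map is Thurston equivalent to $f$ if and only if the
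Julia set of $f$ is a Sierpi\'nski carpet.
\end{theorem}

For the sufficiency, they collapse the closed Fatou components by Moore's theorem
and quote from \cite{BM} that the quotient of $f$ is a Thurston map. They then
prove expansion with specially adapted Jordan curves, build a homotopy tile by
tile, and turn it into an isotopy by an argument based on Epstein's theorems. The
expanding quotient is also constructed by Gao, Ha\"\i ssinsky, Meyer and Zeng
\cite[Theorem~5.1]{GHMZ}. Later, Bartholdi and Dudko \cite{BD} obtained a general
criterion in terms of Levy cycles and Levy arcs within their theory of B\"ottcher
expanding maps, and Dudko, Hlushchanka and Schleicher \cite{DHS} described the
maximal expanding quotient of such a map.

The proof given here rests on one observation. Realize the collapse $\pi$ as the
end of a pseudo-isotopy, and lift that pseudo-isotopy by $f$. The lift collapses
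the same sets, so it ends at $\chi\circ\pi$ for a homeomorphism $\chi$ which is
automatically isotopic to the identity. The quotient map is then just
\[
F=f\circ\chi .
\]
This formula shows at once that $F$ is a Thurston map and that it is equivalent
to $f$. We need no theorem on quotients of branched coverings, no adapted curves
and no passage from homotopy to isotopy. For the necessity we need neither visual
metrics nor a limiting semi-conjugacy.

Section~\ref{sec:pre} collects the background, Section~\ref{sec:iso} contains
three lemmas on pseudo-isotopies, and Theorem~\ref{main} is proved in
Section~\ref{sec:proof}. Two remarks on sources close this introduction.

\smallskip
\noindent{\it 1.} Lemma~\ref{collapse} is essentially a special case of the
classical pseudo-isotopy form of Moore's theorem (see \cite{Da} and
\cite[Chapter~13]{BM}). We prove it instead by an explicit formula, a proximal
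map in the sense of Moreau \cite{Mo}. Thus Moore's theorem is not used, except in
so far as it lies behind Whyburn's description of carpets, which we quote as
\cite{GZZ} does.

\smallskip
\noindent{\it 2.} The idea of collapsing the Fatou components is that of
\cite{GZZ,GHMZ}, and our proof of expansion is a variant of the orbifold metric
argument in \cite{GHMZ}. Lifts of pseudo-isotopies were used by Meyer \cite{Me}.
The necessity streamlines the argument of \cite{GZZ}, and is close to the arc
obstructions of \cite{HP,BD}.

\section{Preliminary}\label{sec:pre}

\subsection{Notations}
We identify the $2$-sphere with $\hC$, and write $\D$ for the unit disk and
$I=[0,1]$. Diameters and disks in $\hC$ refer to the spherical metric $\sigma$.
For maps $g,h$ of $\hC$ we put $\dist(g,h)=\sup_x\sigma(g(x),h(x))$. A
\emph{fiber} of a map is the preimage of a point. The Julia set of $f$ is $\J$.

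\subsection{Expanding Thurston maps}
A \emph{Thurston map} is an orientation-preserving branched covering
$F:\hC\to\hC$ of degree at least $2$ for which the set $\post(F)$, the union of
the forward orbits of the critical values, is finite. Given a Jordan curve
$\CCC\supset\post(F)$, the \emph{$n$-tiles} are the closures of the components of
$\hC\setminus F^{-n}(\CCC)$. They cover the sphere, and $F^n$ sends each of them
homeomorphically onto a $0$-tile \cite[Chapter~5]{BM}.

\begin{definition}\label{def:expanding}
The map $F$ is \emph{expanding} if, for some such curve $\CCC$, the largest
diameter $\mesh F^{-n}(\CCC)$ of an $n$-tile tends to $0$ as $n\to\infty$.
\end{definition}

Call a small open disk $B$ centered at $y$ \emph{admissible} if
$B\cap\post(F)\subset\{y\}$. Then $F^n$ is unbranched over $B\setminus\{y\}$, so
\begin{equation}\label{unique}
\text{each component of $F^{-n}(B)$ contains exactly one point of $F^{-n}(y)$.}
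\end{equation}
The following reformulations of expansion are standard (compare
\cite[Chapter~6]{BM}); we include the proof for completeness.

\begin{lemma}\label{criterion}
For a Thurston map $F$ the following are equivalent.
\begin{enumerate}
\item[$(1)$] $F$ is expanding.
\item[$(2)$] Every point has an open neighborhood $B$ such that the diameters of
the components of $F^{-n}(B)$ tend to $0$ uniformly as $n\to\infty$.
\item[$(3)$] For every continuous $g:I^2\to\hC$, the diameter of $\wt g(I^2)$
tends to $0$ as $n\to\infty$, uniformly over all continuous $\wt g$ with
$F^n\circ\wt g=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$. Both conditions are invariant under topological conjugacy,
so by Schoenflies' theorem we may assume that $\CCC$ is a great circle. Let $B$
be an admissible disk at $y$, disjoint from $\CCC$ if $y\notin\CCC$. Let $B'$ be
a component of $F^{-n}(B)$ and $y'\in B'$ the preimage of $y$. A point $x\in B'$
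lies in some $n$-tile $X$, and the hemisphere $F^n(X)$ contains the radial
segment from $F^n(x)$ to $y$. The lift of this segment to $X$ stays in $B'$, so
it joins $x$ to $y'$. Hence $\diam B'\le2\mesh F^{-n}(\CCC)$.

$(2)\Rightarrow(3)$. Divide $I^2$ into $k$ closed squares, each sent by $g$ into
a neighborhood as in $(2)$. Then $\wt g(I^2)$ is a connected union of $k$
continua whose diameters tend to $0$ uniformly.

$(3)\Rightarrow(1)$. Apply $(3)$ to homeomorphisms of $I^2$ onto the two
$0$-tiles.
\end{proof}

\subsection{Sierpi\'nski carpets}
A \emph{carpet} is a subset of $\hC$ homeomorphic to the standard Sierpi\'nski
carpet.

\begin{theorem}[Whyburn \cite{Wh2}]\label{whyburn}
A set $S\subset\hC$ is a carpet if and only if it is nowhere dense and its
complement is the union of a sequence of Jordan domains with pairwise disjoint
closures and diameters tending to $0$.
\end{theorem}

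We also use the familiar fact that \emph{any two carpets are related by a
homeomorphism of $\hC$}. Indeed, the boundaries of the complementary domains are
the only Jordan curves in a carpet that do not separate it, so a homeomorphism
between carpets matches them up. Extend it over each domain by Schoenflies'
theorem; the extension is continuous because the diameters tend to $0$.

\subsection{Postcritically finite rational maps}\label{sec:rational}
Let $f$ be a postcritically finite rational map with non-empty Fatou set, and put
\[
P=\post(f),\qquad Q=\bigcup_{n\ge0}f^{-n}(P).
\]
We use three standard facts; see \cite[\S9 and \S19]{Mi} or \cite[\S2]{GHMZ}.

\begin{enumerate}
\item[(a)] The set $\J$ is nowhere dense, connected and locally connected. Hence
only finitely many Fatou components have diameter above a given $\epsilon>0$
\cite[Theorem~VI.4.4]{Wh1}.

\item[(b)] Every Fatou component $U$ is eventually periodic. There are Riemann
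maps $\eta_U:\D\to U$, extending continuously to $\ol\D$, and integers $d_U\ge1$
such that $f\circ\eta_U(z)=\eta_{f(U)}(z^{d_U})$. The \emph{center}
$c_U=\eta_U(0)$ is the only point of $Q$ in $U$.

\item[(c)] The map $f$ expands an orbifold metric near $\J$ by a factor
$\lambda>1$ \cite[Theorem~19.6]{Mi}. Extending this metric to the sphere, we get
a length metric $\varrho$ inducing the usual topology, and a number $r>0$, with
the following property. If a path of $\varrho$-length less than $r$ ends in $\J$,
then its lifts by $f^n$ have $\varrho$-length less than $\lambda^{-n}r$.
\end{enumerate}

For $|\zeta|=1$, the arc $\eta_U([0,1]\zeta)$ is an \emph{internal ray}, and it
\emph{lands} at $\eta_U(\zeta)$. By (a), (b) and Theorem~\ref{whyburn}, the set
$\J$ is a carpet if and only if
\begin{equation}\label{rays}
\text{no two distinct internal rays land at the same point.}
\end{equation}
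In that case $\hC$ is partitioned into \emph{classes}: the closures of the Fatou
components, and the remaining single points.

\begin{lemma}\label{classes}
If $\J$ is a carpet, then the preimage of a class under $f$ is a finite union of
classes, and no class contains two points of $P$.
\end{lemma}

\begin{proof}
The first claim holds because $f(\ol U)=\ol{f(U)}$, and $f^{-1}(\ol U)$ is the
union of the closures of the finitely many components of $f^{-1}(U)$. For the
second, by (b) it is enough to see that $P\cap\partial U=\emptyset$. If
$f^n(c)\in\partial U$ with $c$ critical and $n\ge1$, then a ray landing at
$f^n(c)$ lifts by $f^n$ to at least two internal rays landing at $c$. This
contradicts \eqref{rays}.
\end{proof}

\section{Isotopy, pseudo-isotopy and Thurston equivalence}\label{sec:iso}

\begin{definition}
A homotopy $(\pi_t)_{t\in I}$ of maps $\hC\to\hC$ is \emph{rel.~$A$} if
$\pi_t|_A$ does not depend on $t$. It is an \emph{isotopy} if every $\pi_t$ is a
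homeomorphism. It is a \emph{pseudo-isotopy}, with \emph{end map} $\pi_1$, if
$\pi_0=\id$ and $\pi_t$ is a homeomorphism for $t<1$.
\end{definition}

An end map $\pi=\pi_1$ is onto, being a uniform limit of surjections.
\emph{Its fibers are connected.} Indeed, let $B_\epsilon$ be the closed
$\epsilon$-disk about $y$, and take $t<1$ with $\dist(\pi_t,\pi)\le\epsilon$. Then
\[
\pi^{-1}(y)\subset\pi_t^{-1}(B_\epsilon)\subset\pi^{-1}(B_{2\epsilon}),
\]
and the middle set is connected. So the compact set $\pi^{-1}(y)$ lies in a
connected subset of each of its neighborhoods, and is therefore connected.

\begin{lemma}\label{compare}
Let $(\pi_t)$ and $(\wt\pi_t)$ be pseudo-isotopies rel.~$A$ whose end maps $\pi$
and $\wt\pi$ have the same fibers. Then $\wt\pi=\chi\circ\pi$ for a homeomorphism
$\chi$ isotopic to the identity rel.~$A$.
\end{lemma}

\begin{proof}
The equation $\wt\pi=\chi\circ\pi$ defines a bijection $\chi$, which is a
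homeomorphism because $\pi$ and $\wt\pi$ are quotient maps. For $t<1$ put
$\chi_t=\wt\pi_t\circ\pi_t^{-1}$. These homeomorphisms fix $A$ pointwise and
depend continuously on $t$, and $\chi_0=\id$. As $t\to1$,
\[
\dist(\chi_t,\chi)=\dist(\wt\pi_t,\chi\circ\pi_t)\longrightarrow
\dist(\wt\pi,\chi\circ\pi)=0 .
\]
So setting $\chi_1=\chi$ gives the required isotopy.
\end{proof}

We recall the \emph{isotopy lifting theorem} \cite[Proposition~11.3]{BM}. Let
$f,F$ be Thurston maps, and let $h_0,\wt h_0$ be homeomorphisms that agree on
$\post(f)$ and satisfy $F\circ\wt h_0=h_0\circ f$. Then an isotopy $(h_t)$
rel.~$\post(f)$ starting at $h_0$ lifts to a unique isotopy $(\wt h_t)$ starting
at $\wt h_0$ with $F\circ\wt h_t=h_t\circ f$. Since $F$ has finite fibers, the
lift is rel.~$f^{-1}(A)$ whenever $(h_t)$ is rel.~$A$.

\begin{lemma}\label{lift}
Let $f$ be a Thurston map. For every pseudo-isotopy $(\pi_t)$ rel.~$\post(f)$
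there is a pseudo-isotopy $(\wt\pi_t)$ rel.~$\post(f)$ with
$f\circ\wt\pi_t=\pi_t\circ f$ for all $t\in I$.
\end{lemma}

\begin{proof}
Isotopy lifting, with $F=f$ and $\wt\pi_0=\id$, gives $\wt\pi_t$ for $t<1$. It
remains to show that $\wt\pi_t$ converges uniformly as $t\to1$. For every
$\epsilon>0$ there is $\delta>0$ such that each connected set $E$ with
$\diam f(E)<\delta$ has $\diam E<\epsilon$; otherwise a Hausdorff limit would
give a non-degenerate continuum inside a fiber of $f$. Apply this to
$E=\{\wt\pi_t(x):\tau\le t<1\}$. Its image is $\{\pi_t(f(x)):\tau\le t<1\}$,
which has diameter less than $\delta$ for all $x$ once $\tau$ is close to $1$.
\end{proof}

\begin{lemma}\label{collapse}
Let $S$ be a carpet, and let $D_1,D_2,\dots$ be the closures of its complementary
domains. Let $A$ be a finite set with at most one point in each $D_i$. Then there
is a pseudo-isotopy rel.~$A$ whose end map has the $D_i$ as its only
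non-degenerate fibers.
\end{lemma}

\begin{proof}
We first construct one carpet which is collapsed by a straight-line homotopy. Let
$q_1,q_2,\dots$ be a dense sequence of distinct points of $\C$. Put
$u_i(y)=(y-q_i)/|y-q_i|$ for $y\ne q_i$, let $u_i(q_i)$ be the set $\ol\D$, and
define
\[
\Phi(y)=y+\sum_{i\ge1}2^{-i}u_i(y).
\]
Thus $\Phi(q_i)$ is a closed Euclidean disk of radius $2^{-i}$, and every other
$\Phi(y)$ is a point. Write $\langle\cdot,\cdot\rangle$ for the Euclidean inner
product. Any value $a$ of $u_i(y)$ satisfies
$\langle a,y-y'\rangle\ge|y-q_i|-|y'-q_i|$. Adding the same inequality with $y$
and $y'$ exchanged, and summing over $i$, we get
\begin{equation}\label{monotone}
\langle x-x',y-y'\rangle\ge|y-y'|^2
\qquad\text{for }x\in\Phi(y),\ x'\in\Phi(y').
\end{equation}
In particular the sets $\Phi(y)$ are pairwise disjoint. They also cover $\C$.
Indeed, given $x$, let $y$ minimize the continuous function
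\[
G(y)=\tfrac12|y-x|^2+\sum_{i\ge1}2^{-i}\big(|y-q_i|-|q_i|\big),
\]
which tends to $+\infty$ at infinity. The $i$-th term of the sum is
$2^{-i}$-Lipschitz, so we may differentiate term by term. The one-sided
derivative of $G$ at $y$ in a unit direction $e$ is
\[
\Big\langle y-x+\sum_{q_i\ne y}2^{-i}u_i(y),\,e\Big\rangle+\sum_{q_i=y}2^{-i}.
\]
It is non-negative for every $e$, and this says exactly that $x\in\Phi(y)$.

Define $\pi:\C\to\C$ by $x\in\Phi(\pi(x))$, and put
\[
\pi_t(x)=(1-t)x+t\pi(x),\qquad \pi_t(\infty)=\infty .
\]
By \eqref{monotone} the map $\pi$ is $1$-Lipschitz, and $|\pi(x)-x|\le1$, so
$(\pi_t)$ is a homotopy on $\hC$. Again by \eqref{monotone},
$\langle\pi_t(x)-\pi_t(x'),x-x'\rangle\ge(1-t)|x-x'|^2$. So for $t<1$ the map
$\pi_t$ is injective, hence a homeomorphism of $\hC$. Thus $(\pi_t)$ is a
pseudo-isotopy, and the non-degenerate fibers of its end map are the disks
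$\Phi(q_i)$. Their union is dense: $\pi$ would be injective on a non-empty open
subset of $\C$ missing them, so by invariance of domain its image would be an
open set containing no $q_i$. By Theorem~\ref{whyburn}, removing the interiors of
these disks from $\hC$ leaves a carpet.

After conjugating by a homeomorphism of $\hC$, we may assume that $S$ is this
carpet. The points $\pi_t(p)$, $p\in A$, move smoothly with $t$ and remain
distinct for all $t\in I$; at $t=1$ this is the hypothesis on $A$. Hence the flow
$(g_t)$ of a suitable smooth time-dependent vector field satisfies
$g_t(p)=\pi_t(p)$ for $p\in A$. The pseudo-isotopy $(g_t^{-1}\circ\pi_t)$ has the
required properties.
\end{proof}

\begin{definition}
Thurston maps $f$ and $F$ are \emph{Thurston equivalent} if
$h_0\circ f=F\circ h_1$ for two homeomorphisms $h_0,h_1$ that are isotopic
rel.~$\post(f)$.
\end{definition}

\section{The characterization of carpet rational maps}\label{sec:proof}

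Throughout this section $f$, $P$ and $Q$ are as in Section~\ref{sec:rational}.

\subsection{The outline of the proof}
For the sufficiency, we collapse the classes by Lemma~\ref{collapse}, lift the
collapse by Lemma~\ref{lift}, and compare the two by Lemma~\ref{compare}. This
gives $F=f\circ\chi$. The map $F$ is expanding because $f$ expands near $\J$ and
the Fatou components have been collapsed.

For the necessity, repeated lifting gives homeomorphisms $h_n$ which stabilize on
$Q$ and shrink each closed Fatou component to a point. Such a component can then
neither touch another one nor separate two points of $Q$.

\subsection{The expanding quotient}
Assume in this subsection that $\J$ is a carpet.

\begin{proposition}\label{quotient}
There are a Thurston map $F$, Thurston equivalent to $f$, and a continuous
surjection $\pi:\hC\to\hC$ whose fibers are the classes, such that
$F\circ\pi=\pi\circ f$.
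\end{proposition}

\begin{proof}
By Lemmas~\ref{classes} and~\ref{collapse}, there is a pseudo-isotopy rel.~$P$
whose end map $\pi$ has the classes as its fibers. By Lemma~\ref{lift}, there is
a second one whose end map $\wt\pi$ satisfies
\[
f\circ\wt\pi=\pi\circ f .
\]
Consider a fiber of this common composition. From the left-hand side, it is a
finite disjoint union of fibers of $\wt\pi$. From the right-hand side and
Lemma~\ref{classes}, it is a finite disjoint union of fibers of $\pi$. In both
cases the pieces are compact and connected, so they are its components. Therefore
$\pi$ and $\wt\pi$ have the same fibers, and Lemma~\ref{compare} gives
$\wt\pi=\chi\circ\pi$ with $\chi$ isotopic to the identity rel.~$P$.

Put $F=f\circ\chi$. This is an orientation-preserving branched covering with the
same critical values as $f$, and it agrees with $f$ on $P$. So it is a Thurston
map with $\post(F)=P$. It is equivalent to $f$ via $h_0=\id$ and $h_1=\chi^{-1}$,
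and $F\circ\pi=f\circ\wt\pi=\pi\circ f$.
\end{proof}

\begin{proposition}\label{expanding}
This map $F$ is expanding.
\end{proposition}

\begin{proof}
We check condition $(2)$ of Lemma~\ref{criterion} at a point $y$. Take
$\varrho,\lambda,r$ from (c), and let $\omega$ be the modulus of continuity of
$\pi:(\hC,\varrho)\to(\hC,\sigma)$. The set $K=\pi^{-1}(y)$ is a class, so
$\partial K\subset\J$. Let $B$ be an admissible disk at $y$, and choose $0<s<r$
such that
\[
N=\{z:\varrho(z,K)<s\}\subset\pi^{-1}(B).
\]
Then $B_0=\hC\setminus\pi(\hC\setminus N)$ is an open neighborhood of $y$, with
$\pi^{-1}(B_0)\subset N$ and $B_0\subset B$.

Let $E$ be a component of $F^{-n}(B_0)$. It lies in a component $B'$ of
$F^{-n}(B)$, which by \eqref{unique} contains a single preimage $y'$ of $y$. Take
any point $\pi(w)\in E$; then $f^n(w)\in N$. If $f^n(w)\in K$, then $\pi(w)=y'$.
Otherwise, join $f^n(w)$ to $\partial K$ by a path $\gamma$ in $N$ of
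$\varrho$-length less than $s$, and let $\wt\gamma$ be a lift of $\gamma$ by
$f^n$ starting at $w$. The path $F^n\circ\pi\circ\wt\gamma=\pi\circ\gamma$ stays
in $B$ and ends at $y$. Hence $\pi\circ\wt\gamma$ stays in $B'$ and ends at $y'$.
By (c), $\wt\gamma$ has $\varrho$-length less than $\lambda^{-n}r$, so
$\sigma(\pi(w),y')\le\omega(\lambda^{-n}r)$. Thus
$\diam E\le2\omega(\lambda^{-n}r)$, which tends to $0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The sufficiency follows from Propositions~\ref{quotient} and~\ref{expanding}.

For the necessity, let $f$ be equivalent to an expanding Thurston map $F$ via
$h_0,h_1$. Lifting the isotopy from $h_0$ to $h_1$ repeatedly, we obtain
homeomorphisms $h_n$ with
\[
F^n\circ h_n=h_0\circ f^n,\qquad h_{n+1}=h_n\ \text{ on } f^{-n}(P).
\]
The sets $f^{-n}(P)$ increase with $n$. So for each $q\in Q$ the point $h_n(q)$
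is eventually constant, say equal to $q^*$, and the map $q\mapsto q^*$ is
injective.

We claim that for every Fatou component $U$,
\begin{equation}\label{shrink}
\diam h_n(\ol U)\to0\qquad\text{as } n\to\infty .
\end{equation}
Fix $n$ and put $V=f^n(U)$, so that $f^n\circ\eta_U(z)=\eta_V(z^k)$ for some
$k\ge1$. The set $\ol U$ is the union of $k$ sectors, all containing $c_U$,
parametrized by
\[
\xi_j(s,\theta)=\eta_U\big(s^{1/k}e^{2\pi i(\theta+j)/k}\big),
\qquad (s,\theta)\in I^2,\quad 0\le j<k .
\]
Each $h_n\circ\xi_j$ is a lift by $F^n$ of the map
$g_V(s,\theta)=h_0\circ\eta_V(se^{2\pi i\theta})$. As $n$ varies, only finitely
many $V$ occur. So the claim follows from Lemma~\ref{criterion}$(3)$.

It remains to verify \eqref{rays}. If $U\ne U'$ had a common boundary point, then
\eqref{shrink} would give $c_U^*=c_{U'}^*$, which is impossible. In particular
$\#P\ge3$, since otherwise $f$ is conjugate to $z^{\pm d}$, whose two Fatou
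components touch.

Suppose now that two distinct rays of the same component $U$ land together. They
form a Jordan curve $\Gamma\subset\ol U$ that passes through $c_U$ and meets $\J$
in one point. Each side of $\Gamma$ contains one of the two sectors of
$U\setminus\Gamma$. By Schwarz reflection, $\eta_U$ is not constant on any arc of
$\partial\D$, so each side meets $\J$. By Montel's theorem, the iterates of $f$
on a side cannot omit $P$. Hence there are points $a,b\in Q$ on opposite sides of
$\Gamma$.

Choose a disk $B$ about $c_U^*$ that contains neither $a^*$ nor $b^*$. For large
$n$ we have $h_n(\Gamma)\subset B$ by \eqref{shrink}, while $h_n(a)=a^*$ and
$h_n(b)=b^*$ lie in the connected set $\hC\setminus B$. So $h_n(\Gamma)$ does not
separate $h_n(a)$ from $h_n(b)$, although $h_n$ is a homeomorphism. This
contradiction proves \eqref{rays}, and $\J$ is a carpet.
\end{proof}

\end{document}
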